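\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\osc}{\operatorname{osc}}

\title{Gumbel fluctuations of the maximum of the KPZ equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The solution of the Kardar-Parisi-Zhang (KPZ) equation with flat initial condition is, at any fixed time, a stationary process in space. Its maximum over $[0,R]$ is known to grow like a constant times $(\log R)^{2/3}$. We prove that the maximum fluctuates on the scale $(\log R)^{-1/3}$ around an explicit centering, that its limit law is Gumbel, and that the high peaks form a Poisson process. We also find the exact asymptotics of the upper tail and the limiting profile near a high point. The main estimate is an asymptotic formula for high real moments of functionals of the solution. It comes from an eigenmeasure of the KPZ equation, modeled on the upper tail field of Liu and Zhang, and from the time reversal of the dynamics under this measure.
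\end{abstract}

\section{Introduction}
\subsection{Background and motivation}

Let $\xi$ be a space-time white noise and let $Z$ solve the stochastic heat equation
\begin{equation}\label{eq:SHE}
\partial_tZ=\tfrac12\partial_x^2Z+Z\xi,\qquad Z(0,\cdot)=1 .
\end{equation}
Then $h=\log Z$ is the solution of the KPZ equation with flat initial condition. For fixed $t>0$ the process $x\mapsto Z(t,x)$ is stationary, and it has rare and very tall peaks. This paper is about the tallest one,
\[
M_R=\max_{0\le x\le R}h(t,x),\qquad R\to\infty .
\]
Conus, Joseph and Khoshnevisan \cite{CJK} showed that $M_R$ is of order $(\log R)^{2/3}$. X.~Chen \cite{Chen} found the constant:
\begin{equation}\label{eq:Chen}
\frac{M_R}{(\log R)^{2/3}}\to\frac34\Big(\frac{2t}{3}\Big)^{1/3}\qquad\text{almost surely.}
\end{equation}
The large scale geometry of the peaks was studied in \cite{KKX}. To our knowledge the lower order terms of $M_R$, the size of its fluctuations and their law have remained open.

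The first difficulty is that an explicit limit law requires the tail $\prob(h(t,0)>L)$ up to a factor $1+o(1)$. For the flat initial condition, the estimates in \cite{CG,GH} concern the leading order of its logarithm. Finer results are available for the narrow wedge initial condition \cite{ACQ,GH,GHZ}, through a determinantal formula and a Brownian Gibbs property. In the flat case there is a non-rigorous replica formula for the one-point law \cite{CLD}, and the exponential growth rates of the real moments as $t\to\infty$ are known \cite{GL}. The second difficulty is that one needs the joint behavior of the solution at many points near a peak.

More is known for the long time limit of the flat solution, the Airy$_1$ process. The first order growth of its maximum was found in \cite{Pu,BB}, and L.~Chen and Pu \cite{CP} recently proved a Gumbel limit. Their proof uses the Fredholm determinant structure of that process.

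Our approach starts from the upper tail field of Liu and Zhang \cite{LZ}. They conditioned the KPZ fixed point to be very large at one point and zoomed in. In the limit the overshoot is exponential and independent of the increments, and the increments at the conditioned time form a two-sided Brownian motion with downward drift on both sides. Moreover, a shift by $\tau$ in time and $\beta$ in height multiplies their limiting tail function by $e^{2\tau/3-2\beta}$. We read these facts as saying that the dynamics carries a certain infinite measure on profiles to a multiple of itself. The KPZ equation has such an eigenmeasure as well, and we show that it governs the peaks of the flat solution.

\subsection{Main results}

Throughout the paper $t>0$ is fixed, and we write $Z(x)=Z(t,x)$ and $h(x)=h(t,x)$. The notation $f\sim g$ means $f/g\to1$. Define
\begin{equation}\label{eq:ab}
a_R=\Big(\frac{12\log R}{t}\Big)^{1/3},\qquad
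b_R=\frac{t\,a_R^2}{8}-\frac{t}{24}+\log2+\frac1{2a_R}\log\frac{a_R}{8\pi t}.
\end{equation}

\begin{thm}\label{thm:main}
The following hold as $R\to\infty$.
\begin{enumerate}[(a)]
\item For every $s\in\R$,
\[
\prob\big(a_R(M_R-b_R)\le s\big)\to\exp(-e^{-s}).
\]
\item The point process with atoms
\[
\Big(\frac kR,\ a_R\big(\max_{[k,k+1]}h-b_R\big)\Big),\qquad k=0,1,2,\dots,
\]
converges in law, for the vague topology on $[0,\infty)\times(-\infty,\infty]$, to a Poisson process with intensity $\rd x\,e^{-s}\rd s$.
\item Almost surely,
\[
M_R-\frac34\Big(\frac{2t}{3}\Big)^{1/3}(\log R)^{2/3}\to\log2-\frac t{24}.
\]
\end{enumerate}
\end{thm}

The proof of Theorem \ref{thm:main} is in Section \ref{sec:gumbel}. It rests on the following description of a single peak. For large $L$ put
\begin{equation}\label{eq:p}
\lambda(L)=\sqrt{\frac8t\Big(L+\frac t{24}-\log2\Big)},\qquad
p(L)=\frac{e^{-t\lambda(L)^3/12}}{\sqrt{2\pi t}\,\lambda(L)^{3/2}} .
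\end{equation}
Let $B$ be a standard two-sided Brownian motion with $B(0)=0$.

\begin{thm}\label{thm:tail}
Let $L\to\infty$ and $\lambda=\lambda(L)$.
\begin{enumerate}[(a)]
\item $\prob(h(0)>L)\sim p(L)$.
\item If $\ell=\ell(L)$ satisfies $\lambda^2\ell\to\infty$ and $\ell\le\lambda^{0.7}$, then
\[
\prob\Big(\max_{[0,\ell]}h>L\Big)\sim\tfrac12\lambda^2\ell\,p(L).
\]
\item Conditioned on $h(0)>L$, the finite-dimensional distributions of $x\mapsto\lambda\big(h(x/\lambda^2)-L\big)$ converge to those of $\mathcal E+B(x)-|x|/2$, where $\mathcal E$ is a standard exponential variable independent of $B$.
\end{enumerate}
\end{thm}

\begin{rmk}
The GOE Tracy-Widom distribution satisfies $1-F_{\rm GOE}(s)\sim(4\sqrt\pi s^{3/4})^{-1}e^{-\frac23s^{3/2}}$. Hence part (a) can be written as
\[
\prob(h(t,0)>L)\sim1-F_{\rm GOE}\big(2t^{-1/3}(L+t/24-\log 2)\big).
\]
So the far tail has the Tracy-Widom form, prefactor included, at every finite time.
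\end{rmk}

\begin{rmk}
The limit in part (c) is $2\mathcal H^{\rm UT}(x/8,0)$, where $\mathcal H^{\rm UT}$ is the upper tail field of \cite{LZ}. We do not treat the joint limit $t,R\to\infty$. Our results neither use nor imply those of \cite{CP}.
\end{rmk}

The proof of Theorem \ref{thm:tail} is in Section \ref{sec:tail}.

\subsection{High moments of the flat solution}

Both theorems come from one moment estimate, which applies to the following class of functionals.

\begin{defn}
A \emph{gauge} on a compact interval $I$ is a map $\Phi$ from the nonnegative continuous functions on $I$ to $[0,\infty)$ which is nondecreasing, subadditive and positively homogeneous of degree one, and has $\Phi(1)>0$. It acts on functions on $\R$ by restriction.
\end{defn}

Point evaluations, weighted maxima and weighted integrals are gauges. For $\lambda>0$ set
\[
W_\lambda(x)=B(x)-\frac\lambda2|x|,\qquad\gamma(\lambda)=\frac{\lambda^3-\lambda}{24}.
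\]

\begin{prop}\label{prop:main}
As the real parameter $\lambda$ tends to infinity,
\[
\E\,\Phi(Z)^\lambda=(1+o(1))\,2^{\lambda-1}e^{t\gamma(\lambda)}\,\E\,\Phi(e^{W_\lambda})^\lambda,
\]
uniformly over all gauges $\Phi$ on $[-\lambda^{0.7},\lambda^{0.7}]$.
\end{prop}

In particular $\E Z(0)^\lambda\sim2^{\lambda-1}e^{t\gamma(\lambda)}$. For integer $\lambda$ this is the ground state term of the replica computation \cite{CLD}. Integer moments do not suffice for our purpose: consecutive integers probe heights that are of order $\lambda$ apart, and each sees a window of width only of order $\sqrt\lambda$. The proof of Proposition \ref{prop:main} is in Section \ref{sec:moments}.

\subsection{Strategies and structure of the proofs}

There are two main steps. The first is to compare the flat solution with the eigenmeasure. We condition the eigenmeasure to stay in a thin tube around zero, which gives a good approximation of the flat initial condition. We then reverse time. The reversed solution starts from a V-shaped profile, and it forgets the tip of the V except with probability $e^{-c\lambda^3}$. This is much smaller than the measure of the tube. We obtain an approximate Brownian Gibbs property for the flat solution at large heights. Stationarity then identifies the profile, and Brownian scaling gives the constant $2^{\lambda-1}$.

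The second step is to pass from moments to tails. The moments give a central limit theorem under an exponential tilt, and we need a local one. We get it from Ehrhard's inequality \cite{Ehr}, because $h$ is a convex function of the noise.

Several ingredients have earlier sources. The eigenvalue relation \eqref{eq:forward} at a single point is a continuum form of the Rains--Emrah--Janjigian--Sepp\"al\"ainen identity \cite{EJS}; see \cite{LS} for the asymmetric simple exclusion process. Time reversal was used for large deviations of that process by Jensen and Varadhan \cite{Var}. The Brownian tent near a high point of the narrow wedge solution was found in \cite{GH}. The constant $\lambda^2/2$ in Theorem \ref{thm:tail}(b) is a Pickands constant \cite{Pic}, and the use of localized noise to separate distant peaks follows \cite{CJK}.

Section \ref{sec:M} defines the eigenmeasure and proves the time reversal identity. Section \ref{sec:moments} proves Proposition \ref{prop:main}. Sections \ref{sec:tail} and \ref{sec:gumbel} prove Theorems \ref{thm:tail} and \ref{thm:main}. The positive constants $c,C$ depend only on $t$ unless stated otherwise, and $\|\cdot\|_\lambda$ is the $L^\lambda(\prob)$ norm.

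\section{The measure $\cM_\lambda$ and its time reversal}\label{sec:M}

\subsection{Known facts on the stochastic heat equation}

Let $\cZ(y,x)$ be the value at $(t,x)$ of the solution started from $\delta_y$ at time $0$. We use four standard facts.

\medskip\noindent
\textbf{(S1)} \cite{AKQ,AJRS}. The field $\cZ$ has a positive continuous version. For continuous $g$ of at most linear growth, the solution started from $e^g$ equals $e^{Kg}$ at time $t$, where
\[
Kg(x)=\log\int e^{g(y)}\cZ(y,x)\,\rd y .
\]
The law of $\cZ$ is invariant under translations and under the exchange of its two arguments. By shear invariance, for each $\theta\in\R$ we have, as processes in $x$,
\begin{equation}\label{eq:shear}
\int e^{\theta(y-x)}\cZ(y,x)\,\rd y\stackrel d=e^{\theta^2t/2}Z(x).
\end{equation}

\noindent
\textbf{(S2)} \cite{CJK,Kho}. For $n\ge2$, $\E Z(0)^n\le e^{Cn^3}$ and $\E|Z(x)-Z(x')|^n\le e^{Cn^3}|x-x'|^{n/2}$. The same holds if $\xi$ is replaced by $\sqrt2\xi$. By dyadic chaining, for $n\ge8$ and $0<\varrho\le1$,
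\begin{equation}\label{eq:modulus}
\E\sup\big\{|Z(x)-Z(x')|^n:\ x,x'\in[0,1],\ |x-x'|\le\varrho\big\}\le e^{Cn^3}\varrho^{n/4}.
\end{equation}

\noindent
\textbf{(S3)} \cite{BC}. Let $\xi_\kappa$ be $\xi$ mollified in space by an even kernel supported in $[-\kappa,\kappa]$, and let $\Gamma_\kappa$ be its spatial covariance. With $\mathbf E$ the expectation over a Brownian motion $\beta$ started at $0$, put
\[
Z_\kappa[\varphi](x)=\mathbf E\Big[\varphi(\beta)\exp\Big(\int_0^t\xi_\kappa(t-s,x+\beta_s)\,\rd s-\tfrac t2\Gamma_\kappa(0)\Big)\Big].
\]
Then $Z_\kappa[1](x)\to Z(x)$ in every $L^n$ as $\kappa\to0$. The same holds for the noise $\sqrt2\xi$.

\medskip\noindent
\textbf{(S4)} \cite{BG}. Let $H(\tau,k)$, $k\in\mathbb Z$, be the height function of the exclusion process in the following form. Its increments are $\pm1$, local minima rise by $2$ at rate $r_+=\frac12e^{-w}$, and local maxima fall by $2$ at rate $r_-=\frac12e^{w}$. Put
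\[
h^w(s,x)=wH(s/w^4,x/w^2)+(\cosh w-1)s/w^4,
\]
interpolated linearly in $x$. Suppose that $h^w(0,\cdot)\to g$ in law as $w\to0$. Suppose also that for each $n$, uniformly in $w$, we have $\E e^{n|h^w(0,x)|}\le C_ne^{C_n|x|}$ and $\E|h^w(0,x)-h^w(0,x')|^{2n}\le C_n|x-x'|^n$ for $|x-x'|\le1$. Then $(h^w(0,\cdot),h^w(t,\cdot))\to(g,Kg)$ in law in $C(\R)^2$, with $g$ independent of the noise. The rates are parametrized differently in \cite{BG}.

\subsection{Definition of $\cM_\lambda$}

We often write $W=W_\lambda$ and $\gamma=\gamma(\lambda)$. The process $W$ is always independent of the noise.

\begin{defn}
$\cM_\lambda$ is the image of the measure $e^{-\lambda v}\rd v\otimes\prob$ under the map $(v,W)\mapsto v+W$, where $v$ ranges over $\R$.
\end{defn}

By the Cameron--Martin formula, the restriction of $g$ to $[-\ell,\ell]$ has under $\cM_\lambda$ the density
\begin{equation}\label{eq:density}
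\exp\Big(-\frac{\lambda^2\ell}4-\frac\lambda2\big(g(-\ell)+g(\ell)\big)\Big)
\end{equation}
with respect to Brownian motion started from Lebesgue measure at $-\ell$. Given this restriction, the increments of $g$ outside $[-\ell,\ell]$ are distributed as those of $W$.

The weight $e^{\lambda W(x)}$ has mean one and reverses the drift between $0$ and $x$. Therefore
\begin{equation}\label{eq:shift}
\E\big[e^{\lambda W(x)}F\big(W(x+\cdot)-W(x)\big)\big]=\E F(W),\qquad F\ge0 .
\end{equation}
In particular $\E\Phi(e^W)^\lambda$ does not change when a gauge $\Phi$ is translated. From the law of the maximum of Brownian motion with drift, $\E\max_{[0,T]}e^{W_1}\sim T/2$ as $T\to\infty$. Brownian scaling then gives, for any interval $I$,
\begin{equation}\label{eq:pickands}
\E\max_Ie^{\lambda W}\le C(1+\lambda^2|I|),\qquad
\E\max_Ie^{\lambda W}\sim\tfrac12\lambda^2|I|\quad\text{if }\lambda^2|I|\to\infty .
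\end{equation}

\subsection{The time reversal identity}

\begin{prop}\label{prop:reversal}
For every $\lambda>0$ and every measurable $F\ge0$ on $C(\R)^2$,
\begin{equation}\label{eq:reversal}
\int\E F(g,Kg)\,\cM_\lambda(\rd g)=e^{t\gamma}\int\E F\big(-K(-g),g\big)\,\cM_\lambda(\rd g).
\end{equation}
\end{prop}

\begin{proof}
Call $F$ invariant if it does not change when the same constant is added to both arguments. It suffices to prove that for invariant $F\ge0$,
\begin{equation}\label{eq:reversal2}
\E\big[e^{\lambda KW(0)}F(W,KW)\big]=e^{t\gamma}\,\E F\big(-K(-W),W\big).
\end{equation}
Indeed, \eqref{eq:reversal} is \eqref{eq:reversal2} applied to $\int e^{-\lambda(v+g'(0))}F(g+v,g'+v)\,\rd v$, which is an invariant function of $(g,g')$.

We first prove a discrete version. Put $\theta=\lambda w/2$ and $m=\tanh\theta$. Consider heights on $\{-N,\dots,N\}$, with the rates of (S4) at the interior sites. An endpoint that is below its neighbor rises by $2$ at rate $r_+(1-m)/2$. An endpoint that is above its neighbor falls by $2$ at rate $r_-(1+m)/2$. Write $q$ for these rates, and $q^*$ for the rates obtained by exchanging $r_+$ and $r_-$. Let $\pi(H)=e^{-\theta(H(-N)+H(N))}$. Since $e^{-2\theta}=(1-m)/(1+m)$,
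\[
\pi(H)\,q(H,H')=\pi(H')\,q^*(H',H)\qquad\text{for }H\neq H'.
\]
Let $\sigma_\pm=1$ if the endpoint $\pm N$ is above its neighbor, and $\sigma_\pm=-1$ otherwise. The number of interior minima minus the number of interior maxima is $(\sigma_++\sigma_-)/2$. So the total jump rates of the two chains differ by
\[
(r_+-r_-)\Big(\frac{\sigma_++\sigma_-}2-\frac{\sigma_++m}2-\frac{\sigma_-+m}2\Big)=m\sinh w,
\]
whatever the configuration. Now take a trajectory on $[0,\tau]$. Its probability density under $q$, multiplied by $\pi(H_0)$, equals $e^{-\tau m\sinh w}\pi(H_\tau)$ times the density of the reversed trajectory under $q^*$.

Let $\nu$ be the law of the two-sided simple walk with $H(0)=0$ whose steps away from the origin have mean $-m$. Then $\pi(H)$ is proportional to $e^{-2\theta H(0)}\nu(H-H(0))$. Hence, if both chains start from $\nu$ and $F$ is invariant,
\begin{equation}\label{eq:discrete}
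\E\big[e^{2\theta H_\tau(0)}F(H_0,H_\tau)\big]=e^{-\tau m\sinh w}\,\E^*F(H_\tau,H_0).
\end{equation}

Take $F$ bounded, continuous, depending on a bounded spatial window, and vanishing when $|g'(0)-g(0)|$ is large. Then both integrands in \eqref{eq:discrete} are bounded. The graphical construction has finite speed of propagation, so we may let $N\to\infty$. Under $\E^*$, the process $-H$ has the original rates. Set $\tau=t/w^4$ and rescale as in (S4). The prefactor becomes
\[
\exp\Big(\frac t{w^4}\Big[\lambda(\cosh w-1)-\sinh w\,\tanh\frac{\lambda w}2\Big]\Big)\longrightarrow e^{t\gamma}\qquad(w\to0).
\]
The walks $\pm H_0$ satisfy the assumptions of (S4), with limits $\pm W$. This proves \eqref{eq:reversal2} for such $F$, and a monotone class argument gives the general case.
\end{proof}

\subsection{Some consequences}

Let $\Phi$ be a gauge. In \eqref{eq:reversal2} take $F(g,g')=\Phi(e^{g'})^\lambda e^{-\lambda g'(0)}$, and then $F(g,g')=\Phi(e^{g})^\lambda e^{-\lambda g'(0)}$. We get
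\begin{align}
\E\,\Phi(e^{KW})^\lambda&=e^{t\gamma}\,\E\,\Phi(e^W)^\lambda,\label{eq:forward}\\
\E\,\Phi(e^{-K(-W)})^\lambda&=e^{-t\gamma}\,\E\,\Phi(e^W)^\lambda.\label{eq:backward}
\end{align}
Write $c_\lambda=\E Z(0)^\lambda$. Since $\|e^{W(y)}\|_\lambda=1$ for all $y$, Minkowski's inequality, applied given the noise, shows that $\E e^{\lambda KW(0)}\le c_\lambda$ for $\lambda\ge1$. Thus
\begin{equation}\label{eq:clower}
c_\lambda\ge e^{t\gamma},\qquad\lambda\ge1 .
\end{equation}

The next lemma says that distant initial data contribute little.

\begin{lm}\label{lm:far}
Let $\lambda\ge1$, let $\Phi$ be a gauge on $I$, and let $D=\{y:\operatorname{dist}(y,I)\ge r\}$ with $r>0$. Let $f\ge0$ be independent of the noise, with $\|\sup_Jf\|_\lambda\le3$ for every unit interval $J\subset D$. Then
\[
\Big\|\Phi\Big(\int_Df(y)\cZ(y,\cdot)\,\rd y\Big)\Big\|_\lambda\le Ce^{-r^2/2t}\,\|\Phi(Z)\|_\lambda .
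\]
\end{lm}

\begin{proof}
Let $J$ be a unit interval to the right of $I$, at distance $r+k$ with $k\in\{0,1,\dots\}$. Put $\theta=(r+k)/t$. For $y\in J$ and $x\in I$ we have $1\le e^{\theta(y-x-r-k)}$. By \eqref{eq:shear} and independence, the contribution of $J$ has norm at most $3e^{-(r+k)^2/2t}\|\Phi(Z)\|_\lambda$. The left side is symmetric. Sum over $k$.
\end{proof}

Finally, put $k_\lambda(T)=\E\big(\int_0^Te^{W}\big)^\lambda$. By \eqref{eq:shift}, any interval of length $T$ gives the same value.

\begin{lm}\label{lm:linear}
For $\lambda\ge2$ there is $\kappa_\lambda\in(0,\infty)$ such that for all $T>0$,
\[
\kappa_\lambda(1-\lambda^{-1})(T-4\log\lambda)\le k_\lambda(T)\le\kappa_\lambda T .
\]
\end{lm}

\begin{proof}
Let $I_T=\int_0^Te^W$. By \eqref{eq:shift},
\[
k_\lambda'(T)=\lambda\,\E\big[e^{W(T)}I_T^{\lambda-1}\big]=\lambda\,\E I_T^{\lambda-1}.
\]
Since $\|e^{W(x)}\|_{\lambda-1}=e^{-|x|/2}$, the constant $\kappa_\lambda=\lambda\E I_\infty^{\lambda-1}$ is finite. By independence of increments, $\|I_\infty-I_T\|_{\lambda-1}=e^{-T/2}\|I_\infty\|_{\lambda-1}$. Hence $\kappa_\lambda(1-e^{-T/2})^{\lambda-1}\le k'_\lambda(T)\le\kappa_\lambda$. The left side is at least $\kappa_\lambda(1-\lambda^{-1})$ when $T\ge4\log\lambda$.
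\end{proof}

\section{Proof of Proposition \ref{prop:main}}\label{sec:moments}

In this section $\lambda$ is large, and all error terms are uniform in the gauge. We use the scales
\[
\ell_1=\lambda^{0.7},\qquad\ell_2=\lambda^{0.8},\qquad\ell_3=\lambda^{0.9},\qquad\varepsilon=\lambda^{-1.01},
\]
and we write $\Delta_i=W(\ell_i)-W(-\ell_i)$. If $\Phi$ is a gauge on $[-\ell_i,\ell_i]$ with $\Phi(1)=1$, then $\Phi(e^W)$ lies between the minimum and the maximum of $e^W$ on that interval. This gives the crude bounds
\begin{equation}\label{eq:crude}
\E\,\Phi(e^W)^{2\lambda}\le4e^{2\lambda^2\ell_i},\qquad\E\,\Phi(e^W)^\lambda\ge e^{-\lambda^2\ell_i}.
\end{equation}

The first lemma is the approximate Gibbs property. It compares $Z$ with $e^W$, reweighted by a function of the two boundary values only.

\begin{lm}\label{lm:gibbs}
There is a measurable function $d_\lambda:\R\to[0,c_\lambda\exp(C\lambda^{2.82})]$ such that, for all gauges $\Phi$ on $[-\ell_2/2,\ell_2/2]$ with $\Phi(1)=1$,
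\[
\E\big[\Phi(e^W)^\lambda d_\lambda(\Delta_3)\big]=(1+o(1))\,\E\,\Phi(Z)^\lambda+O(c_\lambda e^{-c\lambda^3}).
\]
\end{lm}

\begin{lm}\label{lm:shape}
For all gauges $\Phi$ on $[-\ell_1,\ell_1]$, we have $\E\,\Phi(Z)^\lambda=(1+o(1))\,c_\lambda\,\E\,\Phi(e^W)^\lambda$.
\end{lm}

\begin{lm}\label{lm:constant}
$c_\lambda\sim2^{\lambda-1}e^{t\gamma}$.
\end{lm}

Proposition \ref{prop:main} is the combination of Lemmas \ref{lm:shape} and \ref{lm:constant}. We prove the three lemmas in turn.

\subsection{Proof of Lemma \ref{lm:gibbs}}

\emph{Step 1: a tube around the flat profile.} For $\delta\in[\varepsilon/2,2\varepsilon]$ let
\[
T_\delta=\Big\{g:\max_{[-\ell_2,\ell_2]}|g|<\delta\Big\},\qquad\mu(\delta)=\cM_\lambda(T_\delta).
\]
We have $\lambda\delta\to0$ and $\ell_2/\delta^2\to\infty$. So \eqref{eq:density} and the eigenfunction expansion of the heat kernel killed outside $(-\delta,\delta)$ give, uniformly in $\delta$,
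\begin{equation}\label{eq:tube}
\mu(\delta)\sim\frac{16\delta}{\pi^2}\exp\Big(-\frac{\lambda^2\ell_2}4-\frac{\pi^2\ell_2}{4\delta^2}\Big).
\end{equation}
In particular $\mu(\delta)\ge\exp(-C\lambda^{2.82})$.

Let $g$ have the law $\cM_\lambda(\,\cdot\mid T_\delta)$, independently of the noise. Let $D=\{|y|\ge\ell_2\}$. Then
\[
e^{-\delta}\Big(Z-\int_D\cZ(y,\cdot)\,\rd y\Big)\le e^{Kg}\le e^{\delta}Z+\int_De^{g(y)}\cZ(y,\cdot)\,\rd y .
\]
On $D$ the increments of $g$ are those of $W$. By \eqref{eq:pickands}, Lemma \ref{lm:far} applies with $r=\ell_2/2$ to both $f=1$ and $f=e^g$. Hence $\|\Phi(e^{Kg})\|_\lambda=(1+O(\varepsilon))\|\Phi(Z)\|_\lambda$. Since $\lambda\varepsilon\to0$,
\begin{equation}\label{eq:tubeflat}
\E\,\Phi(e^{Kg})^\lambda=(1+o(1))\,\E\,\Phi(Z)^\lambda .
\end{equation}

\emph{Step 2: time reversal.} Put $V=K(-W)$, and let $\osc$ denote the maximum minus the minimum over $[-\ell_2,\ell_2]$. The set of $v\in\R$ with $v-V\in T_\delta$ has Lebesgue measure $(2\delta-\osc V)_+$. Apply \eqref{eq:reversal} to $F(g,g')=\mathbf 1_{T_\delta}(g)\Phi(e^{g'})^\lambda$ and use \eqref{eq:tubeflat}. This gives
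\begin{equation}\label{eq:reversed}
e^{t\gamma}\,\E\big[\Phi(e^W)^\lambda(2\delta-\osc V)_+\big]=(1+o(1))\,\mu(\delta)\,\E\,\Phi(Z)^\lambda .
\end{equation}

\emph{Step 3: the reversed solution forgets the central window.} Write $e^V=e^{V_{\rm in}}+e^{V_{\rm out}}$, where
\[
e^{V_{\rm in}(x)}=\int_{|y|\le\ell_3}e^{-W(y)}\cZ(y,x)\,\rd y .
\]
We bound three probabilities. First, \eqref{eq:backward}, \eqref{eq:pickands} and Markov's inequality give
\[
\prob\Big(\min_{[-\ell_2,\ell_2]}V\le\frac{t\lambda^2}{48}\Big)\le C\lambda^3\exp\Big(\frac{t\lambda^3}{48}-t\gamma\Big)\le e^{-c\lambda^3}.
\]
Second, let $W'=W_{\lambda/4}$ be built from the same Brownian motion $B$ as $W$. By \eqref{eq:forward} with parameter $\lambda/4$,
\[
\prob\Big(\max_{[-\ell_2,\ell_2]}KW'\ge\frac{t\lambda^2}{96}\Big)\le C\lambda^3\exp\Big(\frac{t\lambda^3}{1536}-\frac{t\lambda^3}{384}\Big)\le e^{-c\lambda^3}.
\]
Third, on $[-\ell_3,\ell_3]$ we have $-W\le W'+S$, where $S=2\max_{[-\ell_3,\ell_3]}|B|+\lambda\ell_3$. A Gaussian tail bound gives $\prob(S\ge t\lambda^2/192)\le e^{-c\lambda^{3.1}}$.

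Let $\mathcal B$ be the union of these three events, so that $\prob(\mathcal B)\le e^{-c\lambda^3}$. Off $\mathcal B$ we have $V_{\rm in}\le KW'+S\le V-t\lambda^2/192$ on $[-\ell_2,\ell_2]$. Therefore
\[
|\osc V-\osc V_{\rm out}|\le\eta:=2e^{-t\lambda^2/192}\qquad\text{off }\mathcal B .
\]

\emph{Step 4: conclusion.} Off $\mathcal B$,
\[
(2(\varepsilon-\eta)-\osc V)_+\le(2\varepsilon-\osc V_{\rm out})_+\le(2(\varepsilon+\eta)-\osc V)_+ ,
\]
and all three quantities always lie in $[0,1]$. By \eqref{eq:tube}, $\mu(\varepsilon\pm\eta)\sim\mu(\varepsilon)$. So \eqref{eq:reversed} with $\delta=\varepsilon\pm\eta$ yields
\[
\frac{e^{t\gamma}}{\mu(\varepsilon)}\E\big[\Phi(e^W)^\lambda(2\varepsilon-\osc V_{\rm out})_+\big]
=(1+o(1))\,\E\,\Phi(Z)^\lambda+O\Big(\frac{e^{t\gamma}}{\mu(\varepsilon)}\E\big[\Phi(e^W)^\lambda\mathbf 1_{\mathcal B}\big]\Big).
\]
The last term is $O(c_\lambda e^{-c\lambda^3})$ by the Cauchy--Schwarz inequality, \eqref{eq:clower}, \eqref{eq:crude} and \eqref{eq:tube}.

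The variable $\osc V_{\rm out}$ is a function of $\Delta_3$, of the noise, and of the increments of $W$ outside $[-\ell_3,\ell_3]$. The last two are independent of the restriction of $W$ to $[-\ell_3,\ell_3]$. Define $d_\lambda(\Delta_3)$ by averaging $e^{t\gamma}\mu(\varepsilon)^{-1}(2\varepsilon-\osc V_{\rm out})_+$ over them. The bound on $d_\lambda$ follows from \eqref{eq:clower} and \eqref{eq:tube}. \qed

\subsection{Proof of Lemma \ref{lm:shape}}

Let $\phi_s$ be the centered Gaussian density with variance $s$, and put $u(s,z)=(\phi_s*d_\lambda)(z)$. Apply Lemma \ref{lm:gibbs} to evaluation at a point $x$ with $|x|\le\ell_2/2$. Under the weight $e^{\lambda W(x)}$, the variable $\Delta_3$ is Gaussian with mean $\lambda x$ and variance $2\ell_3$. By stationarity, $\E Z(x)^\lambda=c_\lambda$. Hence
\begin{equation}\label{eq:u1}
u(2\ell_3,z)=(1+o(1))c_\lambda\qquad\text{uniformly for }|z|\le\lambda\ell_2/2 .
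\end{equation}

We need the same estimate for a slightly smaller variance. Put $s_0=2\ell_3$. For $s\in[s_0/2,s_0]$ we have $\phi_s\le\sqrt2\phi_{s_0}$, and so
\[
|\partial_s\phi_s(z)|\le\frac C{s_0}\Big(1+\frac{z^2}{s_0}\Big)\phi_{s_0}(z)
\le\frac C{s_0}\big(\phi_{s_0}(z+\sqrt{s_0})+\phi_{s_0}(z-\sqrt{s_0})\big).
\]
Convolve with $d_\lambda\ge0$ and integrate over $s\in[s_0-2\ell_1,s_0]$. Since $\ell_1/\ell_3\to0$, \eqref{eq:u1} implies
\begin{equation}\label{eq:u2}
u(2\ell_3-2\ell_1,z)=(1+o(1))c_\lambda\qquad\text{uniformly for }|z|\le\lambda\ell_2/4 .
\end{equation}

Now let $\Phi$ be a gauge on $[-\ell_1,\ell_1]$, normalized so that $\Phi(1)=1$. The variable $\Delta_3-\Delta_1$ is centered Gaussian with variance $2\ell_3-2\ell_1$, and it is independent of $W$ on $[-\ell_1,\ell_1]$. Therefore
\[
\E\big[\Phi(e^W)^\lambda d_\lambda(\Delta_3)\big]=\E\big[\Phi(e^W)^\lambda u(2\ell_3-2\ell_1,\Delta_1)\big].
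\]
We have $\prob(|\Delta_1|>\lambda\ell_2/4)\le2\exp(-\lambda^{2.9}/64)$ and $u\le c_\lambda\exp(C\lambda^{2.82})$. By \eqref{eq:u2}, the Cauchy--Schwarz inequality and \eqref{eq:crude}, the right side equals
\[
(1+o(1))c_\lambda\E\,\Phi(e^W)^\lambda+O\big(c_\lambda e^{-c\lambda^{2.9}}\big).
\]
By \eqref{eq:crude}, $\E\Phi(e^W)^\lambda\ge e^{-\lambda^{2.7}}$. So this error and the error in Lemma \ref{lm:gibbs} are both negligible. \qed

\subsection{Proof of Lemma \ref{lm:constant}}

For $I,J\subset\R$ put
\[
Y(I,J)=\int_I\int_Je^{W(x)}\cZ(y,x)\,\rd y\,\rd x .
\]
We compute the $\lambda$-th moment of $Y$ in two ways. Exchanging the arguments of $\cZ$ and using \eqref{eq:forward}, we get for any bounded interval $J$
\begin{equation}\label{eq:Y1}
\E\,Y(\R,J)^\lambda=e^{t\gamma}k_\lambda(|J|).
\end{equation}
Next let $I=[-\ell_1,\ell_1]$. Given $W$, the map $f\mapsto\int_Ie^Wf$ is a gauge, and Lemma \ref{lm:shape} applies to it. The sum of two independent copies of $W$ has the law of $W(2\,\cdot)$. Hence
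\begin{equation}\label{eq:Y2}
\E\,Y(I,\R)^\lambda\sim c_\lambda\,\E\Big(\int_Ie^{W(2x)}\rd x\Big)^\lambda=c_\lambda2^{-\lambda}k_\lambda(4\ell_1).
\end{equation}
Since $k_\lambda(4\ell_1)^{1/\lambda}\ge\E\int_0^1e^W\ge1/\lambda$, this also gives $\|Y(I,\R)\|_\lambda\ge c\|Z(0)\|_\lambda/\lambda$.

Let $r=\lambda^{0.1}$ and $I_\pm=[-(\ell_1\pm r),\ell_1\pm r]$. Then
\[
Y(\R,I_-)-Y(I^c,I_-)\le Y(I,\R)\le Y(\R,I_+)+Y(I,I_+^c).
\]
Lemma \ref{lm:far}, applied given $W$ with $f=1$, gives $\|Y(I,I_+^c)\|_\lambda\le Ce^{-r^2/2t}\|Y(I,\R)\|_\lambda$. After exchanging the arguments of $\cZ$, the same lemma with $f=e^W$ and the gauge $\int_{I_-}$ gives
\[
\|Y(I^c,I_-)\|_\lambda\le Ce^{-r^2/2t}\ell_1\|Z(0)\|_\lambda .
\]
Both errors are $o(1/\lambda)\|Y(I,\R)\|_\lambda$. Taking $\lambda$-th powers and using \eqref{eq:Y1} and \eqref{eq:Y2}, we find
\[
(1-o(1))\,e^{t\gamma}k_\lambda(2\ell_1-2r)\le c_\lambda2^{-\lambda}k_\lambda(4\ell_1)\le(1+o(1))\,e^{t\gamma}k_\lambda(2\ell_1+2r).
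\]
By Lemma \ref{lm:linear}, $k_\lambda(2\ell_1\pm2r)/k_\lambda(4\ell_1)\to1/2$. \qed

\section{Proof of Theorem \ref{thm:tail}}\label{sec:tail}

A \emph{weighted maximum} is a gauge of the form $\Phi(f)=\max_{x\in S}\omega(x)f(x)$, where $S$ is a finite set or a compact interval and $\omega>0$ is continuous. Let $G$ be the standard Gaussian distribution function. We need two lemmas.

\begin{lm}\label{lm:ehrhard}
If $\Phi$ is a weighted maximum and $X=\log\Phi(Z)$, then $\psi(v)=G^{-1}(\prob(X\le v))$ is concave on the interval where it is finite.
\end{lm}

\begin{proof}
Ehrhard's inequality \cite{Ehr} implies this concavity when $X$ is a convex function of a finite-dimensional Gaussian vector. The property passes to limits in law.

Let $(e_i)$ be an orthonormal basis of $L^2([0,t]\times\R)$ consisting of bounded continuous functions. Put $\xi_i=\xi(e_i)$ and $\alpha_i=\int_0^te_i(t-s,x+\beta_s)\,\rd s$. Then
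\[
\E[Z(x)\mid\xi_1,\dots,\xi_m]=\mathbf E\exp\sum_{i\le m}\big(\xi_i\alpha_i-\alpha_i^2/2\big).
\]
Indeed, multiply both sides by $\exp\sum_{i\le m}(\theta_i\xi_i-\theta_i^2/2)$ and take expectations. By the Cameron--Martin and Feynman--Kac formulas, both give $\mathbf E\exp\sum_{i\le m}\theta_i\alpha_i$.

The logarithm of the right side is convex in $(\xi_1,\dots,\xi_m)$, and it converges to $h(x)$ as $m\to\infty$. Finite maxima preserve convexity, so the lemma holds for finite $S$. The case of an interval follows from the continuity of $h$.
\end{proof}

\begin{lm}\label{lm:tauber}
Let $L\to\infty$, $\lambda=\lambda(L)$ and $\sigma=\sqrt{t\lambda/4}$. Let $\Phi=\Phi_L$ be weighted maxima on $[-\lambda^{0.7}/2,\lambda^{0.7}/2]$, and let $A=A_L>0$ satisfy $|\log A|=O(\log\lambda)$. Suppose that for each fixed $\theta\in\R$, with $\lambda'=\lambda+\theta/\sigma$,
\[
\E\,\Phi(e^{W_{\lambda'}})^{\lambda'}\sim A .
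\]
Then $\prob(\log\Phi(Z)>L)\sim A\,p(L)$.
\end{lm}

\begin{proof}
Put $X=\log\Phi(Z)$ and $\Lambda(\lambda)=t\gamma(\lambda)+(\lambda-1)\log2$. Then $\Lambda'(\lambda)=L$, $\Lambda''(\lambda)=\sigma^2$ and $\Lambda'''=t/4$. Also
\begin{equation}\label{eq:p2}
p(L)=\frac{e^{\Lambda(\lambda)-\lambda L}}{\sqrt{2\pi}\,\lambda\sigma}.
\end{equation}
Define
\[
\rho(y)=\frac{\lambda\sigma}{Ae^{\Lambda(\lambda)}}\,e^{\lambda(L+\sigma y)}\,\prob(X>L+\sigma y).
\]
By \eqref{eq:p2}, we must show that $\rho(0)\to(2\pi)^{-1/2}$. Proposition \ref{prop:main} gives
\[
\int e^{\theta y}\rho(y)\,\rd y=\frac{\lambda}{\lambda'}\,\frac{e^{-\theta L/\sigma}\,\E e^{\lambda'X}}{Ae^{\Lambda(\lambda)}}\longrightarrow e^{\theta^2/2}.
\]
Thus $\rho(y)\,\rd y$ converges weakly to the standard Gaussian law.

We now show that $\log\rho$ is uniformly semiconvex on $[-1,1]$. By the weak convergence, $\rho\ge c$ at some point of $[2,3]$. Hence $\prob(X>L+2\sigma)\ge e^{-C\lambda^3}$, and $\psi(L+2\sigma)\le C\lambda^{3/2}$. On the other hand, $\lambda L/2\sim t\lambda^3/16$ and $\Lambda(\lambda)\sim t\lambda^3/24$. So Markov's inequality gives $\prob(X>L/2)\to0$, and $\psi(L/2)\ge0$. By Lemma \ref{lm:ehrhard}, at each $v_0\in[L-\sigma,L+\sigma]$ the function $\psi$ has a supergradient $\psi'_0$ with
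\[
0\le\psi'_0\le\frac{\psi(v_0)-\psi(L/2)}{v_0-L/2}\le C\lambda^{-1/2}.
\]
The function $\chi=-\log(1-G)$ is increasing and satisfies $0\le\chi''\le1$. Therefore, for $v\in[L-\sigma,L+\sigma]$,
\[
\log\prob(X>v)=-\chi(\psi(v))\ge\log\prob(X>v_0)-\chi'(\psi(v_0))\psi_0'\,(v-v_0)-\tfrac12\psi_0'^2(v-v_0)^2 .
\]
Since $\sigma\psi_0'\le C$, there is a constant $C_1$ such that $\log\rho(y)+C_1y^2$ has a supporting line at every point of $[-1,1]$. Hence $\rho(y)e^{C_1y^2}$ is convex there. Convex functions that converge weakly to a continuous function converge at every interior point. So $\rho(0)\to(2\pi)^{-1/2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:tail}]
For (a), apply Lemma \ref{lm:tauber} to evaluation at $0$, with $A=1$. For (b), use stationarity and apply it to the maximum over $[-\ell/2,\ell/2]$. By \eqref{eq:pickands} we may take $A=\lambda^2\ell/2$.

For (c), fix $x_i,s_i\in\R$ for $1\le i\le n$, and take $\Phi(f)=\max_ie^{-s_i/\lambda}f(x_i/\lambda^2)$. By Brownian scaling and dominated convergence, the assumption of Lemma \ref{lm:tauber} holds with
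\[
A=\E\max_ie^{W_1(x_i)-s_i}=\cM_1\Big(\bigcup_i\{g(x_i)>s_i\}\Big).
\]
Hence
\[
\frac1{p(L)}\,\prob\Big(\bigcup_i\big\{\lambda(h(x_i/\lambda^2)-L)>s_i\big\}\Big)\to\cM_1\Big(\bigcup_i\{g(x_i)>s_i\}\Big).
\]
By inclusion-exclusion, the same holds with intersections in place of unions. Include the pair $(x_i,s_i)=(0,0)$ and use (a). The conditional joint tail probabilities then converge to those of $\cM_1(\,\cdot\mid g(0)>0)$, which is the law of $\mathcal E+W_1$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:gumbel}

\subsection{Localization of the noise}

Let $Z^{(r)}(x)$ be the conditional expectation of $Z(x)$ given the noise in $[0,t]\times[x-r-1,x+r+1]$. We need an error bound relative to $\|Z(0)\|_n$, so that $r$ can be taken smaller than the windows allowed in Theorem \ref{thm:tail}(b).

\begin{lm}\label{lm:local}
There is $r_0=r_0(t)$ such that for all $r\ge r_0$ and all integers $n\ge2$,
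\[
\|Z(x)-Z^{(r)}(x)\|_n\le Cn^2e^{-r^2/8t}\,\|Z(0)\|_n .
\]
\end{lm}

\begin{proof}
We use (S3) and omit the argument $x$. Let $\varphi$ be the indicator of $\{\max_{[0,t]}|\beta|>r\}$. For $\kappa<1$, the variable $Z_\kappa[1-\varphi]$ depends only on the noise in the strip. Conditional expectation is a contraction in $L^n$, so
\[
\|Z-Z^{(r)}\|_n\le2\limsup_{\kappa\to0}\|Z_\kappa[\varphi]\|_n .
\]
Let $t_j=jt/n^2$ and $\theta=r/2t$. Let $\varphi'$ be the indicator of the event that $|\beta_s-\beta_{t_j}|>r/2$ for some $0\le j<n^2$ and some $s\in[t_j,t_{j+1}]$. Then
\[
\varphi\le\varphi'+e^{-\theta r/2}\sum_{j<n^2}\big(e^{\theta\beta_{t_j}}+e^{-\theta\beta_{t_j}}\big).
\]
White noise is invariant under time-dependent spatial shifts. Together with the Cameron--Martin formula for $\beta$, this gives $Z_\kappa[e^{\pm\theta\beta_s}]\stackrel d=e^{\theta^2s/2}Z_\kappa[1]$. So in the limit the sum contributes at most $2n^2e^{-r^2/8t}\|Z(0)\|_n$.

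For the remaining term, let $\beta^1,\dots,\beta^n$ be independent copies of $\beta$, and put $Q=\sum_{i<j}\int_0^t\Gamma_\kappa(\beta^i_s-\beta^j_s)\,\rd s$. Then
\[
\E Z_\kappa[\varphi']^n=\mathbf E\Big[e^{Q}\prod_{i}\varphi'(\beta^i)\Big]\le(\mathbf E\varphi')^{n/2}\,(\mathbf Ee^{2Q})^{1/2}.
\]
Here $\mathbf Ee^{2Q}$ is the $n$-th moment of the mollified solution with noise $\sqrt2\xi$, so its limit is at most $e^{Cn^3}$. Also $\mathbf E\varphi'\le4n^2e^{-n^2r^2/8t}$. Hence
\[
\limsup_{\kappa\to0}\|Z_\kappa[\varphi']\|_n\le2n\exp\big(Cn^2-n^2r^2/16t\big)\le e^{-r^2/8t}
\]
if $r_0$ is large enough. Since $\|Z(0)\|_n\ge1$, the lemma follows.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (a) and (b)}

Write $a=a_R$ and $b=b_R$, so that $\log R=ta^3/12$. A Taylor expansion of \eqref{eq:p} shows that, for fixed $s\in\R$ and $L=b+s/a$,
\begin{equation}\label{eq:level}
\lambda(L)\sim a,\qquad\tfrac12\lambda(L)^2p(L)\sim e^{-s}/R .
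\end{equation}
Put $\ell=\lfloor a^{2/3}\rfloor$, $r=a^{3/5}$ and $\ell'=\ell+2\lceil r\rceil+3$. Then $\ell'\sim\ell$. Define the blocks $J_j=[j\ell',j\ell'+\ell]$ for $j\ge0$. Let $\varrho=1/\lceil\exp(a^{2.1})\rceil$, and set
\[
Y_j=\max_{J_j}Z,\qquad\tilde Y_j=\max_{J_j\cap\varrho\mathbb Z}Z^{(r)} .
\]
The variables $\tilde Y_j$ depend on the noise in disjoint strips, so they are independent and identically distributed. We claim that
\begin{equation}\label{eq:coupling}
\prob\big(|Y_j-\tilde Y_j|>2e^b/a^2\big)\le R^{-1}e^{-ca^{2.2}}.
\end{equation}

To see this, let $n=\lceil a\rceil$. By \eqref{eq:modulus}, the oscillation of $Z$ at distance $\varrho$ in $J_j$ exceeds $1$ with probability at most $e^{-ca^{3.1}}$. By Lemma \ref{lm:constant},
\[
e^{-nb}\,\E Z(0)^n\le\exp\big(-ta^3/12+Ca^2\big)=R^{-1}e^{Ca^2}.
\]
Lemma \ref{lm:local} and Markov's inequality now give
\[
\prob\big(|Z(x)-Z^{(r)}(x)|>e^b/a^2\big)\le\big(Cn^2a^2e^{-r^2/8t}\big)^nR^{-1}e^{Ca^2}\le R^{-1}e^{-ca^{2.2}}.
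\]
A union bound over the at most $\ell/\varrho+1$ grid points of $J_j$ proves \eqref{eq:coupling}.

By Theorem \ref{thm:tail}(b) and \eqref{eq:level},
\begin{equation}\label{eq:block}
\prob\big(a(\log Y_j-b)>s\big)\sim e^{-s}\ell/R,\qquad
\prob\Big(a\big(\max_{[0,1]}h-b\big)>s\Big)\sim e^{-s}/R .
\end{equation}
Above any fixed level $s$, a change of $Y_j$ by at most $2e^b/a^2$ changes $a(\log Y_j-b)$ by $O(1/a)$. So by \eqref{eq:coupling}, the first relation in \eqref{eq:block} also holds for $\tilde Y_j$. By independence, the points $(j\ell'/R,\,a(\log\tilde Y_j-b))$ converge to the Poisson process with intensity $\rd x\,e^{-s}\rd s$. Summing \eqref{eq:coupling} over the blocks in $[0,TR]$, for any fixed $T$, we see that the same is true with $Y_j$ in place of $\tilde Y_j$.

It remains to pass from blocks to unit intervals. Fix $T$ and $s$, and call $[k,k+1]$ high if $a(\max_{[k,k+1]}h-b)>s$. By \eqref{eq:block}, the expected number of high intervals in $[0,TR]$ that lie between blocks is $O((\ell'-\ell)/\ell')$, which tends to $0$. Let $N_j$ be the number of high intervals in $J_j$. Again by \eqref{eq:block},
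\[
\prob(N_j\ge2)\le\E N_j-\prob(N_j\ge1)=o(\ell/R).
\]
Hence, with probability tending to one, the high intervals in $[0,TR]$ lie in distinct blocks, and each carries the maximum of its block. Since $\ell'/R\to0$, this proves (b). Part (a) follows, because the limit has no point in $[0,1]\times(s,\infty]$ with probability $\exp(-e^{-s})$. \qed

\subsection{Proof of Theorem \ref{thm:main} (c)}

Fix $\delta>0$. For $L=b\pm\delta$, \eqref{eq:p} gives
\[
\tfrac12\lambda(L)^2p(L)=R^{-1}\exp\big(\mp\delta a(1+o(1))\big).
\]
By Theorem \ref{thm:tail}(b) and a union bound over unit intervals, for large $R$,
\[
\prob(M_R>b+\delta)\le e^{-\delta a/2}.
\]
By Theorem \ref{thm:tail}(b) and \eqref{eq:coupling}, for large $R$ we also have $\prob(\log\tilde Y_j>b-2\delta)\ge2\ell e^{\delta a/2}/R$. The interval $[0,R]$ contains at least $R/2\ell$ blocks. Independence and \eqref{eq:coupling} then give
\[
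\prob(M_R\le b-3\delta)\le\exp\big(-e^{\delta a/2}\big)+e^{-ca^{2.2}}.
\]
Both bounds are summable along $R=2^k$, where $a_R$ is of order $k^{1/3}$. By the Borel--Cantelli lemma, $M_R-b_R\to0$ almost surely along this sequence. Since $M_R$ is nondecreasing, $b_R$ is eventually increasing and $b_{2R}-b_R\to0$, the convergence holds as $R\to\infty$. Finally, $ta_R^2/8=\frac34(2t/3)^{1/3}(\log R)^{2/3}$, and the last term of $b_R$ in \eqref{eq:ab} tends to $0$. \qed

\end{document}
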